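\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\BP}{\mathbb P}
\newcommand{\BS}{\mathbb S}
\newcommand{\BO}{\mathbb O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}[1]{\Lambda^{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Seg}{Seg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Secant varieties of rank three Hermitian symmetric spaces]
{On secant varieties of rank three Hermitian symmetric spaces, via the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Weyman proved that the secant variety of a minimally embedded
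compact Hermitian symmetric space of rank three is normal with rational
singularities, and they found the generators of its ideal. These are quartics
for the spinor variety of type $D_7$ and cubics otherwise. We give a short proof
of all of these statements. Sheaf cohomology and machine calculation are replaced
by one lemma on the Casimir operator and a few identities in an exterior algebra.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero. For a
projective variety $X\subset\BP V^*$, the \emph{secant variety} $\sigma(X)$ is
the closure of the union of the lines joining two points of $X$. We write
$\hat\sigma(X)\subset V^*$ for the cone over it. By a CHSS we mean a compact
Hermitian symmetric space in its minimal homogeneous embedding. The purpose of
this paper is to give a simpler proof of the main result of Landsberg and Weyman
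\cite{LW}, which consists of the four theorems below.

\begin{theorem}\label{sing}
If $X$ is a CHSS of rank three, then $\hat\sigma(X)$, and hence $\sigma(X)$, is
normal and has rational singularities.
\end{theorem}

The CHSS of rank three are the Grassmannians $G(3,n)$ with $n\ge6$, the
Lagrangian Grassmannian $G_{Lag}(3,6)$, the spinor varieties $\BS_6$ and $\BS_7$,
the variety $E_7/P_7$, and the products $\Seg(\BP A^*\times Y)$ with $Y$ of rank
two. Here $Y$ is a quadric $Q^m$, a product of two projective spaces, $G(2,n)$
with $n\geq 5$, $\BS_5$, or the Cayley plane $\BO\BP^2$.

For the \emph{Legendrian} varieties $G(3,6)$, $G_{Lag}(3,6)$, $\BS_6$, $E_7/P_7$
and $\BP^1\times Q^m$, it is classical that $\sigma(X)=\BP V^*$; see
\cite{LMmagic}. Indeed, the parabolic subgroup defining $X$ grades $V^*$ in four
steps. The affine tangent spaces at the highest and lowest weight vectors are the
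sums of the first two and of the last two steps, so Terracini's lemma applies.
There is nothing more to prove in these cases, and we set them aside.

\begin{theorem}\label{grass}
For $\dim W\ge7$, the ideal of $\sigma(G(3,W^*))\subset\BP(\La3W^*)$ is generated
by the module of cubics $S_{3,1^6}W\subset S^3(\La3W)$.
\end{theorem}

Theorem \ref{grass} is proved in \S\ref{grasssect}.

\begin{theorem}\label{spin}
The ideal of $\sigma(\BS_7)\subset\BP^{63}$ is generated by quartics, and these
form the irreducible $D_7$-module $V_{\om_4}$.
\end{theorem}

Theorem \ref{spin} is proved in \S\ref{spinsect}.

As in \cite{LW}, write $K_S(A)\simeq S_{21}A$ for the kernel of
$S^2A\ot A\to S^3A$, and $\pi_S:(A\ot W)^{\ot3}\to S^3(A\ot W)$ for
symmetrization. For $Y\subset\BP W^*$, let $S_1(Y)=K_S(W)\cap(I_2(Y)\ot W)$ be the
space of linear syzygies.

\begin{theorem}\label{prod}
Let $Y\subset\BP W^*$ be a CHSS of rank two and let $\dim A\geq 2$. The ideal of
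$\sigma(\Seg(\BP A^*\times Y))$ is generated by the space of cubics
\[
(\La3A\ot\La3W)\ \op\ (S^3A\ot I_3(\sigma(Y)))\ \op\ \pi_S(K_S(A)\ot S_1(Y)).
\]
The modules that occur are
\[
\begin{array}{c|c|c}
Y&I_3(\sigma(Y))&S_1(Y)\\ \hline
Q^m&0&0\\
\BP B^*\times\BP C^*&\La3B\ot\La3C&(S_{21}B\ot\La3C)\op(\La3B\ot S_{21}C)\\
G(2,n)&\La6K^n&S_{2,1^4}K^n\\
\BS_5&0&V_{\om_4}\\
\BO\BP^2&K&V_{\om_2}
\end{array}
\]
\end{theorem}

Theorem \ref{prod} is proved in \S\ref{prodsect}. The case of three projective
spaces is due to Landsberg and Manivel \cite{LMsec}.

The proof in \cite{LW} desingularizes $\hat\sigma(X)$ by a homogeneous vector
bundle and reads off the generators from the cohomology of the exterior powers of
a second bundle. For $G(3,n)$ this leads to three auxiliary rank varieties and a
calculation with tableaux. For $\BS_7$ it uses the decomposition of the exterior
powers of a $32$-dimensional half-spin module. For $\BP A^*\times\BO\BP^2$ it uses
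a computer, and a theorem of Ottaviani and Rubei to cancel terms in a spectral
sequence. Later, Manivel \cite{Man} studied the cubics and quartics vanishing on
the secant varieties of all spinor varieties. Manivel and Micha\l ek \cite{MM}
and Galgano \cite{Gal} studied the local geometry and the orbits in arbitrary
rank.

We retain from \cite{LW} the observation that $\sigma(X)$ is swept out by the
linear spans of Legendrian subvarieties, and we reprove it in \S\ref{sweepsect}.
It shows that the highest weight of a module of polynomials of given degree
decides whether the module vanishes on $\sigma(X)$. This mechanism is familiar
from the collapsing of homogeneous bundles \cite{Kempf,Lor}. Theorem \ref{sing},
which can also be deduced from Kempf's theorem \cite{Kempf}, comes out as a
by-product.

The main saving is in finding the generators. Lemma \ref{casimir} propagates a
condition on highest weights from one degree to all higher degrees. It is adapted
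from Kostant's proof that the ideal of a highest weight orbit is generated by
quadrics; see \cite{Lich} and \cite[\S1.3]{GKR}. Because of it, we never decompose
a space of polynomials of degree greater than four. Beyond standard
representation theory, the only general result we quote is Theorem
\ref{transfer}.

\subsection*{Notation}
The group $G$ is semisimple and simply connected, with a fixed maximal torus,
maximal unipotent subgroup $U$, and opposite Borel subgroup $B^-$. Fundamental
weights $\om_i$ are numbered as in \cite{Bour}, $\rho$ is their sum, and $w_0$ is
the longest element of the Weyl group. The invariant form is normalized so that
the long roots of each simple factor have square length $2$. The irreducible
module of highest weight $\la$ is $V_\la$. The \emph{highest weights} of a module
are those of its irreducible components.

We take $V=V_\om$, with $X\subset\BP V^*$ the closed orbit. We put
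$S=\Sym V=K[V^*]$, and $I\subset S$ is the ideal of $\sigma(X)$. The ideal
generated by a subspace $F$ is $(F)$. Recall that for a minuscule module $M$,
\begin{equation}\label{minuscule}
V_\mu\ot M=\bigoplus_\nu V_{\mu+\nu},
\end{equation}
summed over the weights $\nu$ of $M$ for which $\mu+\nu$ is dominant.

\section{Method of proof}

\subsection{Passing to highest weight vectors}
The following is a standard fact about arbitrary actions of reductive groups. It
goes back to Luna, Vust, Kraft and Brion; see \cite{Pop} or
\cite[Appendix D]{Tim}.

\begin{theorem}\label{transfer}
Let a connected reductive group with maximal unipotent subgroup $U$ act on an
irreducible affine variety $Z$. Then $K[Z]^U$ is finitely generated, and $Z$ is
normal with rational singularities if and only if $\Spec K[Z]^U$ is.
\end{theorem}

\subsection{The Casimir lemma}
Let $H$ be a connected semisimple group. Its Casimir operator acts on $V_\la$ by
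$c(\la)=(\la,\la+2\rho)$, and $c(\la)<c(\mu)$ for dominant weights $\la<\mu$. Put
$\Omega=\sum x_i\ot x^i$, for dual bases $x_i,x^i$ of the Lie algebra. On a
component $V_\la\subset V_\gamma\ot V_\mu$, the operator $\Omega$ is the scalar
\begin{equation}\label{omega}
\tfrac12\bigl(c(\la)-c(\gamma)-c(\mu)\bigr)\le(\gamma,\mu),
\end{equation}
with equality exactly when $\la=\gamma+\mu$. On a longer tensor product,
$\Omega_{ij}$ denotes $\Omega$ acting in positions $i$ and $j$.

In this subsection $V$ may be any direct sum of copies of an irreducible
$H$-module $V_\om$. Fix a dominant weight $\gamma$ and put
$M_m=V_\gamma\ot V^{\ot m}$, with positions numbered $0,\dots,m$. Every weight
$\la$ of $M_m$ satisfies $(\la,\gamma)\le(\gamma+m\om,\gamma)$. When equality
holds, we call $\la$ \emph{$\gamma$-maximal for $M_m$}. The $\gamma$-maximal
weight spaces are spanned by the tensors
\begin{equation}\label{maximal}
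v_\gamma\ot v_1\ot\cdots\ot v_m,
\end{equation}
where $v_\gamma$ is a highest weight vector and each $v_i$ has a weight $\nu_i$
with $(\nu_i,\gamma)=(\om,\gamma)$.

\begin{lemma}\label{casimir}
Let $R$ be the quotient of $\Sym V$ by an $H$-stable ideal, and let $F\subset R$ be
the image of an equivariant map $M_k\to R$. Suppose that the highest weights of
$F\cdot V\subset R$ are $\gamma$-maximal for $M_{k+1}$. Then, for every $m>k$, the
highest weights of $F\cdot S^{m-k}V\subset R$ are $\gamma$-maximal for $M_m$.
\end{lemma}

\begin{proof}
Multiplication gives surjections $\varphi_m:M_m\to F\cdot S^{m-k}V$. Put
$a=(\om,\gamma)$. Each $\Omega_{0i}$ multiplies the tensors \eqref{maximal} by
$a$. Indeed, with suitably normalized root vectors,
\[
\Omega(v_\gamma\ot v_i)=a\,v_\gamma\ot v_i
+\sum_{\beta>0}x_{-\beta}v_\gamma\ot x_\beta v_i .
\]
Here $x_{-\beta}v_\gamma=0$ if $(\beta,\gamma)=0$, and $x_\beta v_i=0$ if
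$(\beta,\gamma)>0$.

So for $1\le i\le k+1$, the submodule $(\Omega_{0i}-a)M_{k+1}$ has no
$\gamma$-maximal weight. By hypothesis, $\varphi_{k+1}$ kills it. Now $\varphi_m$
factors through $\varphi_{k+1}\ot\mathrm{id}$ and is symmetric in its last $m-k$
arguments. Hence $\varphi_m\circ(\Omega_{0i}-a)=0$ for all $1\le i\le m$.

The sum of the $\Omega_{0i}$ is the operator $\Omega$ on
$V_\gamma\ot(V^{\ot m})$. Therefore $\varphi_m$ kills every component on which this
operator is not the scalar $ma$. Every $V_\mu\subset V^{\ot m}$ has
$(\gamma,\mu)\le ma$. By \eqref{omega}, the only components that can survive are
the $V_{\gamma+\mu}$ with $(\gamma,\mu)=ma$, and their highest weights are
$\gamma$-maximal.
\end{proof}

\subsection{Long partitions}
We also recall a consequence of Schur--Weyl duality.

\begin{lemma}\label{skew}
If a partition $\pi$ of $m$ has more than $r$ rows, then the $\pi$-isotypic
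component of $A^{\ot m}$ lies in the span of the tensors that are skew in some
$r+1$ of the $m$ positions.
\end{lemma}

\begin{proof}
The span is stable under $GL(A)\times\mathfrak S_m$. The isotypic component, if
nonzero, is irreducible for this group. Both contain the highest weight vector
obtained by wedging basis vectors along the columns of $\pi$.
\end{proof}

\section{Linear spaces sweeping out the secant varieties of rank 3 CHSS}
\label{sweepsect}

Let $\zeta$ be the dominant weight in the Weyl group orbit of $\om+w_0\om$. Define
the \emph{depth} of a weight $\la$ of $S^dV$ to be
\[
(d\om-\la,\zeta)\ge0 .
\]
The depth of an irreducible submodule of $S^dV$ is that of its highest weight. A
graded subquotient of $S$ \emph{has depth zero} if all of its irreducible
components do.

Write $V=V_0\op V_+$, where $V_0$ is the sum of the weight spaces of depth zero
and $V_+$ is the sum of the others. Let $E\subset V^*$ be the annihilator of
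$V_+$, so that $K[E]=\Sym V_0$. Both $V_+$ and $E$ are stable under $B^-$. Let $L$
be the Levi subgroup whose roots are those orthogonal to $\zeta$. Then $V_0$ is
the irreducible $L$-module of highest weight $\om$. The closed $L$-orbit
$X_0\subset\BP E$ contains the lowest weight line of $V^*$, so $X_0\subset X$.

The table lists these data for the irreducible $X$, and then for the factors of
the reducible ones. In a product, the weights add and the varieties $X_0$
multiply.
\[
\begin{array}{c|cc|ccccc}
&G(3,n)&\BS_7&\BP A^*&Q^m&G(2,n)&\BS_5&\BO\BP^2\\ \hline
\om&\om_3&\om_7&\om_1&\om_1&\om_2&\om_5&\om_1\\
\zeta&\om_6&\om_1&\om_2&0&\om_4&\om_1&\om_6\\
X_0&G(3,6)&\BS_6&\BP^1&Q^m&Q^4&Q^6&Q^8
\end{array}
\]
When $\dim A=2$, read $\om_2=0$. In every column,
\begin{equation}\label{half}
(\zeta,\zeta)=2(\om,\zeta).
\end{equation}
To check $\zeta$ and \eqref{half}, note that in type $A$ the weight
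$\om_k+w_0\om_k$ is a sum of $2k$ distinct $\varepsilon_i$. For $\BS_n$ with $n$ odd,
$\om+w_0\om=\varepsilon_n$. For quadrics $w_0\om=-\om$. For $E_6$ we get
$\om_1-\om_6$, which is a weight of the minuscule module $V_{\om_6}$; moreover
$(\om_6,\om_6)=4/3$ and $(\om_1,\om_6)=2/3$. One finds $X_0$ by deleting the node
of $\zeta$ from the Dynkin diagram. For each $X$ of rank three, $X_0$ is
Legendrian.

In the three columns of type $A$, where $\zeta=\om_r$, the depth of a Schur module
$S_\pi$ is the number of boxes of $\pi$ below row $r$. Also, \eqref{half} shows
that a weight is
\begin{equation}\label{dictionary}
\text{$\zeta$-maximal for $M_m$}\quad\Longleftrightarrow\quad
\text{of depth zero in degree $m+2$.}
\end{equation}

\begin{lemma}\label{sweep}
The cone $\hat\sigma(X)$ is the closure of $G\cdot E$.
\end{lemma}

\begin{proof}
Since $X_0$ is Legendrian, $E=\hat\sigma(X_0)\subset\hat\sigma(X)$.

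Conversely, choose $w$ with $w(\om+w_0\om)=\zeta$, and put $\nu=w\om$ and
$\nu'=ww_0\om$. These weights have the same length and their sum is $\zeta$. So
$(\nu,\zeta)=(\nu',\zeta)=\frac12(\zeta,\zeta)$, and both have depth zero by
\eqref{half}. Thus $E$ contains the lines of weights $-\nu$ and $-\nu'$. By the
Bruhat decomposition, a general pair of points of $X$ is conjugate to the pair of
lines of weights $-\om$ and $-w_0\om$. Applying $w$ moves this pair into $\BP E$.
\end{proof}

\begin{proposition}\label{ideal}
Put $U_L=U\cap L$.
\begin{enumerate}
\item $I_d$ is the sum of the irreducible submodules of $S^dV$ of positive depth.
Hence a $G$-stable homogeneous ideal $J\subset I$ equals $I$ if $S/J$ has depth
zero.
\item Restriction to $E$ is an isomorphism $K[\hat\sigma(X)]^U\simeq K[E]^{U_L}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $UB^-$ is dense in $G$ and $E$ is $B^-$-stable, so $U\cdot E$ is dense in
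$\hat\sigma(X)$. Thus a $U$-invariant polynomial lies in $I$ exactly when it
vanishes on $E$. Restriction to $E$ is the projection $S\to\Sym V_0$. It kills the
weight spaces of positive depth and is the identity on the others. Applying this
to highest weight vectors proves (1).

The density of $U\cdot E$ also shows that the map in (2) is injective. The root
subgroups of $U$ outside $L$ fix $V_0$ pointwise, since their roots pair positively
with $\zeta$. So $(\Sym V_0)^{U_L}\subset S^U$, which gives surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
The $L$-variety $E$ is smooth, so $\Spec K[E]^{U_L}$ is normal with rational
singularities by Theorem \ref{transfer}. This variety is
$\Spec K[\hat\sigma(X)]^U$. Now apply Theorem \ref{transfer} to the $G$-variety
$\hat\sigma(X)$.
\end{proof}

\section{Case of $X=G(3,W^*)$}\label{grasssect}

Here $V=\La3W$. By Proposition \ref{ideal}, $I$ is the sum of the modules
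$S_\pi W\subset S$ for which $\pi$ has at least seven rows. Let
$t\in S\ot\La3W^*$ be the generic $3$-form. For $x,y\in W$, define the contractions
\[
t_x=\iota_xt,\qquad t_{xy}=\iota_x\iota_yt=-t_{yx}.
\]
We write wedge products by juxtaposition. Note that $t^2=0$.

Consider the surjection
\[
W^{\ot3d}\to S^dV,\qquad
x_1\ot\cdots\ot x_{3d}\mapsto\prod_{i=1}^d t(x_{3i-2},x_{3i-1},x_{3i}).
\]
Skew-symmetrize in seven of the arguments and keep the others fixed. The result is
an element of $S$ times a wedge product of forms $t$, $t_x$, $t_{xy}$, evaluated on
those seven vectors. By Lemma \ref{skew}, $I$ is therefore contained in the ideal
generated by the coefficients of the $7$-forms
\begin{equation}\label{seven}
\begin{gathered}
t\,t_xt_y,\qquad t_xt_yt_z\theta_1,\qquad t\,t_x\theta_1\theta_2,\qquad
t_xt_y\theta_1\theta_2\theta_3,\\
t\,\theta_1\cdots\theta_4,\qquad t_x\theta_1\cdots\theta_5,\qquad
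\theta_1\cdots\theta_7 .
\end{gathered}
\end{equation}
Here and below, each $\theta_i$ is an arbitrary $1$-form of the shape $t_{uv}$.

The coefficients of the forms $t\,t_xt_y$ span a quotient of
\[
\La7W\ot S^2W=S_{3,1^6}W\op S_{2,1^7}W.
\]
The second summand does not occur in $S^3V$: by Lemma \ref{skew} it would lie in the
span of the coefficients of the $8$-forms $t^2t_x=0$. The quotient is nonzero, as
one sees at $t=e_1(e_2e_3+e_4e_5+e_6e_7)$ with $x=y$ dual to $e_1$. So these
coefficients span a copy of $S_{3,1^6}W$. Let $J\subset I$ be the ideal it generates.

To prove Theorem \ref{grass}, we show that all the forms \eqref{seven} vanish when
coefficients are taken in $S/J$.

\smallskip
\emph{Step 1.} Applying $\iota_y$ to $t\,t_x^2=0$ gives
\[
t_yt_x^2=2\,t\,t_xt_{yx}.
\]
For $y=x$ this says $t_x^3=0$, and polarizing gives $t_xt_yt_z=0$. Hence
$t\,t_xt_{yx}=0$, so $t\,t_xt_{yz}$ is alternating in $x,y,z$.

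\smallskip
\emph{Step 2.} By Step 1, the form $t\,t_xt_{yz}t_{uv}$ is alternating in $x,y,z$
and in $x,u,v$. So it is alternating in all five vectors, and is unchanged by the
even permutation $(y\,u)(z\,v)$. But this permutation interchanges two $1$-forms,
and so changes the sign. Hence $t\,t_x\theta_1\theta_2=0$.

\smallskip
\emph{Step 3.} Call a $k$-form $\beta$ \emph{null} if
$\beta\,\theta_1\cdots\theta_{7-k}=0$ for all choices of the $\theta_i$. If $\beta$
is null, then so is $\iota_y\beta$. To see this, apply $\iota_y$ to the defining
equation and multiply by $\theta_{8-k}$. Every resulting term other than
$(\iota_y\beta)\theta_1\cdots\theta_{8-k}$ contains $\beta$ and $7-k$ of the
$\theta_i$, and so vanishes.

By Step 2, $t\,t_x$ is null. Hence so is $\iota_y(t\,t_x)=t_xt_y-t\,t_{yx}$. Taking
the symmetric and skew parts in $x,y$ shows that $t_xt_y$ and $t\,t_{yx}$ are null.
The latter, for all $x,y$, means that $t$ is null. Contracting twice more, $t_x$
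and $t_{xy}$ are null.

This accounts for every form in \eqref{seven}, so $I=J$.\qed

\section{Case of $X=\BS_7$}\label{spinsect}

Here $\om=\om_7=(\frac12,\dots,\frac12)$. The weights of $V$ are the vectors
$(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs. A weight of
$S^dV$ has depth zero when its first coordinate is $d/2$. Write $\La k$ for
$\La kK^{14}$. For $k\leq 6$ it is irreducible of highest weight $(1^k,0^{7-k})$,
and $\La7=V_{2\om_7}\op V_{2\om_6}$. We start from the classical decomposition
\[
S^2V=V_{2\om}\op\cQ,\qquad \cQ\simeq\La3=V_{\om_3}.
\]

\subsection{The ideal is generated by quartics}
We apply Lemma \ref{casimir} three times.

First take $R=S/(\cQ)$, $F=V$, $\gamma=\om$ and $k=0$. The only $\om$-maximal weight
for $M_{d-1}$ is $d\om$. We recover Kostant's result that $S/(\cQ)$ is $V_{d\om}$ in
degree $d$. In particular, $S/(\cQ)$ has depth zero and
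$S^3V=V_{3\om}\op\cQ\cdot V$. By \eqref{minuscule},
\[
\cQ\ot V=V_{\om_3+\om_7}\op V_{\om_2+\om_6}\op V_{\om_1+\om_7}\op V_{\om_6}.
\]
By Weyl's formula these summands have dimensions $64$ times $273$, $77$, $13$ and
$1$, while $\dim V_{3\om}=64\cdot429$. Also $\dim S^3V=64\cdot715$. The only way to
write $715-429$ as a sum of distinct members of the list $273,77,13,1$ is $273+13$.
Therefore, in agreement with \cite{Man},
\begin{equation}\label{cubics}
S^3V=V_{3\om}\op V_{\om_3+\om}\op\cC,\qquad\cC\simeq V_{\om_1+\om}.
\end{equation}
All three summands have depth zero.

Next take $R=S/(\cC)$, $F=\cQ$, $\gamma=\om_3$ and $k=0$. In $R$ we have
$\cQ\cdot V=V_{\om_3+\om}$, so the lemma applies. By \eqref{maximal}, the highest
weights of $\cQ\cdot S^{d-2}V\subset R$ have their first three coordinates equal to
$d/2$. So the ideal generated by $\cQ$ in $R$ has depth zero. Since $S/(\cQ)$ has
depth zero, so does $S/(\cC)$.

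Finally take $R=S/(I_4)$, $F=\cC$, $\gamma=\zeta=\om_1$ and $k=1$. Here $\cC$ is a
quotient of $M_1=V_{\om_1}\ot V$. The space $R_4$ has depth zero by Proposition
\ref{ideal}, so the hypothesis of the lemma holds by \eqref{dictionary}. Hence the
ideal generated by $\cC$ in $R$ has depth zero. Since $S/(\cC)$ has depth zero, so
does $S/(I_4)$. Thus $I=(I_4)$.

\subsection{The quartics}
As $S/(\cC)$ has depth zero, $I_4\subset\cC\cdot V$. The components of positive
depth of $\cC\ot V$ are given by \eqref{minuscule}, with
$\mu=(\frac32,\frac12,\dots,\frac12)$ and with $\nu$ having first coordinate
$-\frac12$. They are $\La2$, $\La4$ and $\La6$, each occurring once.

We claim that neither $\La2$ nor $\La6$ occurs in $S^4V$. We use the identity of
$GL(V)$-modules
\[
S^3V\ot V\simeq S^4V\op\La2(S^2V).
\]
By \eqref{minuscule} and \eqref{cubics}, the left side contains $\La2$ once, coming
from $\cC$. It contains $\La6$ twice, coming from $\cC$ and from $V_{\om_3+\om}$. It
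suffices to find all three copies in
\[
\La2\cQ\ \op\ (\cQ\ot V_{2\om})\ \subset\ \La2(S^2V).
\]
The module $\La2\cQ\simeq\mathfrak{so}(\cQ)$ contains
$\mathfrak{so}_{14}\simeq\La2$, and the wedge product maps it onto $\La6$.

For the last copy, contract one pair of indices to get a map
$\La3\ot\La6\to\La7$. In any orthonormal basis it sends
$e_1e_2e_8\ot e_3e_4e_5e_6e_7e_8$ to $\pm e_1\cdots e_7$, so it is onto. Thus
$\La3\ot\La6$ contains $V_{2\om}$. Since $\cQ\simeq\La3$ is self-dual,
$\cQ\ot V_{2\om}$ contains $\La6$. This proves the claim.

So $I_4$ is either zero or $\La4=V_{\om_4}$. It is not zero, because it generates
$I$ and $\dim\sigma(\BS_7)\le43<63$. This proves Theorem \ref{spin}.\qed

\section{Case of $X=\Seg(\BP A^*\times Y)$}\label{prodsect}

Here $V=A\ot W$ and $G=SL(A)\times H$. The depth is a sum of nonnegative terms, one
for each factor of $X$, and we treat these terms separately. In this section $\om$
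and $\zeta$ denote the weights of $H$ attached to $Y$.

\subsection{The ideal is generated by cubics}
Put $J=(I_3)$. We must show that $S/J$ has depth zero. We use the multiplication
maps
\begin{equation}\label{mult}
A^{\ot d}\ot W^{\ot d}\to S^dV .
\end{equation}
For $d=3$, both $\La3A\ot W^{\ot3}$ and $A^{\ot3}\ot\La3W$ are mapped into
$\La3A\ot\La3W$, which lies in $I_3$ by Proposition \ref{ideal}. By Lemma
\ref{skew}, no module $S_\pi A$ with more than two rows survives in $S/J$. So the
factor $\BP A^*$ contributes nothing to the depth.

If $Y$ is a quadric, then $\zeta=0$ and we are done. If $Y$ is a product of two
projective spaces, the same argument applies to each of them, and again we are
done.

There remain $Y=G(2,n)$, $\BS_5$ and $\BO\BP^2$. Let $\alpha$ be the simple root with
$(\om,\alpha)=1$. In all three cases $(\alpha,\zeta)=0$, and we have the classical
decompositions
\[
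S^2W=V_{2\om}\op V_\zeta,\qquad \La2W=V_{2\om-\alpha}.
\]
Put $\cQ=S^2A\ot V_\zeta\subset S^2V$. In the next two steps, depth refers to $H$.

\smallskip
\emph{Step 1: the ideal generated by $\cQ$ in $S/J$ has depth zero.}
As an $H$-module, $\cQ$ is a sum of copies $F$ of $V_\zeta$. These have depth zero
by \eqref{half}. The space $(S/J)_3$ has depth zero by Proposition \ref{ideal}. In
view of \eqref{dictionary}, the claim follows from Lemma \ref{casimir}, applied to
each $F$ with $\gamma=\zeta$ and $k=0$.

\smallskip
\emph{Step 2: the quotient $R=S/(J+(\cQ))$ has depth zero.}
Fixing an element of $A^{\ot d}$ in \eqref{mult} gives an $H$-equivariant map
$\psi:W^{\ot d}\to R_d$, and the images of these maps span $R_d$. Each $\psi$ kills
the tensors that are skew in three positions. It also kills those that lie in
$V_\zeta$ in two positions.

Let $\tau$ be the transposition of $W\ot W$, and put $b=(\om,\om)-1$. By
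\eqref{omega}, $\Omega$ acts on $V_{2\om}$ by $(\om,\om)$ and on $V_{2\om-\alpha}$
by $(\om,\om)-2$. So $\Omega-\tau-b$ vanishes on $V_{2\om}\op\La2W$, and its image
lies in $V_\zeta$. It follows that $\psi\circ D=0$, where
\[
D=\sum_{1\le i<j\le d}(\Omega_{ij}-\tau_{ij}-b).
\]

The Casimir operator of $W^{\ot d}$ is $d\,c(\om)+2\sum_{i<j}\Omega_{ij}$, and
$\sum_{i<j}\tau_{ij}$ is central in $K[\mathfrak S_d]$. Consider an $H$-submodule
$V_\la$ of the $\pi$-isotypic component of $W^{\ot d}$. On it, $D$ is the scalar
$\frac12c(\la)-\kappa(\pi)$, where $\kappa(\pi)$ depends only on $\pi$. By Lemma
\ref{skew}, we need only consider $\pi=(p,q)$.

Let $e,e'\in W$ be nonzero vectors of weights $\om$ and $\om-\alpha$, and let $\Pi$
be their span. Then $\Pi\ot\Pi\subset V_{2\om}\op\La2W$, because $S^2\Pi$ is
obtained from $e^2$ by applying $x_{-\alpha}$. So $D$ kills
\[
(e\wedge e')^{\ot q}\ot e^{\ot(p-q)}\in\Pi^{\ot d}.
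\]
This is a highest weight vector of weight $\la_\pi=d\om-q\alpha$ in the
$\pi$-isotypic component. Hence $\kappa(\pi)=\frac12c(\la_\pi)$.

The module $S_\pi W$ embeds in $(\La2W)^{\ot q}\ot W^{\ot(p-q)}$, so each of its
highest weights satisfies $\la\le\la_\pi$. If $\la\ne\la_\pi$, then $D$ acts on
$V_\la$ by the nonzero scalar $\frac12(c(\la)-c(\la_\pi))$, and so $\psi(V_\la)=0$.
Thus every highest weight of $R_d$ is some $\la_\pi$. Its depth is
$q(\alpha,\zeta)=0$.

\smallskip
The two steps show that $S/J$ has depth zero, so $I=(I_3)$.

\subsection{The cubics}
The evaluation below is the one used in \cite{LW}; we include it for completeness.
Since $I_3$ is stable under $GL(A)$ and contains $\La3A\ot\La3W$, Cauchy's formula
gives
\[
I_3=(\La3A\ot\La3W)\op(S^3A\ot N)\op\pi_S(K_S(A)\ot N')
\]
for subspaces $N\subset S^3W$ and $N'\subset K_S(W)$.

A cubic $f$, viewed as a trilinear form, lies in $I$ exactly when $f(v,v,v')=0$ for
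all $v=a\ot y$ and $v'=a'\ot y'$ in the cone over $X$. For $f=g\ot h$ in
$S^3A\ot S^3W$, this value is $g(a,a,a')h(y,y,y')$. Hence $N=I_3(\sigma(Y))$.

For $g\in K_S(A)$ we have $g(a,a',a)=g(a',a,a)=-\frac12g(a,a,a')$, and likewise for
$h\in K_S(W)$. Hence
\[
\pi_S(g\ot h)(v,v,v')=\tfrac12\,g(a,a,a')\,h(y,y,y').
\]
Since the points $y'$ span $W^*$, we get $N'=K_S(W)\cap(I_2(Y)\ot W)=S_1(Y)$.

It remains to verify the table in Theorem \ref{prod}. The first row is clear. In
the other four rows $I_2(Y)=V_\zeta$, and the classical decomposition of $\Sym W$
\cite{Schmid} reads in degree three
\[
S^3W=V_{3\om}\op V_{\om+\zeta}\op N_0,
\]
where $N_0$ is $\La3B\ot\La3C$, $\La6K^n$, $0$ and $K$ respectively. The part of
positive depth is $N_0$, so $N=N_0$ by Proposition \ref{ideal}. The ideal of $Y$ is
generated by quadrics, so $S_1(Y)$ is the kernel of a surjection
\[
V_\zeta\ot W\to I_3(Y)=V_{\om+\zeta}\op N_0 .
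\]
Decomposing the source by \eqref{minuscule} gives the last column. This completes
the proof of Theorem \ref{prod}.\qed

\begin{thebibliography}{99}

\bibitem{Bour} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres IV--VI,
Hermann, Paris, 1968.

\bibitem{Gal} V. Galgano, \emph{Secant varieties of lines of cominuscule varieties},
arXiv:2410.08158.

\bibitem{GKR} A. L. Gorodentsev, A. S. Khoroshkin and A. N. Rudakov,
\emph{On syzygies of highest weight orbits}, arXiv:math/0602316.

\bibitem{Kempf} G. Kempf, \emph{On the collapsing of homogeneous bundles},
Invent. Math. \textbf{37} (1976), 229--239.

\bibitem{LMmagic} J. M. Landsberg and L. Manivel, \emph{The projective geometry of
Freudenthal's magic square}, J. Algebra \textbf{239} (2001), 477--512.

\bibitem{LMsec} J. M. Landsberg and L. Manivel, \emph{On the ideals of secant
varieties of Segre varieties}, Found. Comput. Math. \textbf{4} (2004), 397--422.

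\bibitem{LW} J. M. Landsberg and J. Weyman, \emph{On secant varieties of compact
Hermitian symmetric spaces}, J. Pure Appl. Algebra \textbf{213} (2009), 2075--2086;
arXiv:0802.3402.

\bibitem{Lich} W. Lichtenstein, \emph{A system of quadrics describing the orbit of
the highest weight vector}, Proc. Amer. Math. Soc. \textbf{84} (1982), 605--608.

\bibitem{Lor} A. C. L\H{o}rincz, \emph{On the collapsing of homogeneous bundles in
arbitrary characteristic}, arXiv:2008.08270.

\bibitem{Man} L. Manivel, \emph{On spinor varieties and their secants}, SIGMA
\textbf{5} (2009), Paper 078.

\bibitem{MM} L. Manivel and M. Micha\l ek, \emph{Secants of minuscule and
cominuscule minimal orbits}, Linear Algebra Appl. \textbf{481} (2015), 288--312.

\bibitem{Pop} V. L. Popov, \emph{Contraction of the actions of reductive algebraic
groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\bibitem{Schmid} W. Schmid, \emph{Die Randwerte holomorpher Funktionen auf
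hermitesch symmetrischen R\"aumen}, Invent. Math. \textbf{9} (1969), 61--80.

\bibitem{Tim} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings},
Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

\end{thebibliography}

\end{document}
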